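\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\defn}[1]{\textit{\textbf{\boldmath #1}}}
\renewcommand{\paragraph}[1]{\vspace{0.09in}\noindent{\bf\boldmath #1.}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\polylog}{polylog}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{clm}[theorem]{Claim}

\title{Short Proofs for the Variable-Processor Cup Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each round of the variable-processor cup game, a filler picks a number $p$ and pours $p$ units of water into $n$ cups, at most one unit per cup. An emptier then takes up to one unit from each of $p$ cups. Kuszmaul and Westover proved that the optimal backlog, the fill of the fullest cup, is $\Theta(n)$. They also proved that an oblivious filler can reach backlog $\Omega(n^{1-\eps})$ in quasi-polynomial time against randomized greedy-like emptiers.

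We give short, self-contained proofs of these results, all based on one observation about sets of cups that cannot lose water. The upper and lower bounds take a few paragraphs together, and they show that the optimal backlog is exactly $n-1$. The oblivious bound needs no recursion, and it improves to backlog $\Omega(n)$ in $n^{3+o(1)}$ rounds, with exponentially small failure probability.
\end{abstract}

\section{Introduction}\label{sec:intro}

A scheduler with fewer processors than tasks has to let some tasks wait, and would like none of them to accumulate much unfinished work. The \defn{cup game} models the tasks as $n$ cups and the work as water. In every round a \defn{filler} pours in $p$ units, at most one per cup, and an \defn{emptier} takes up to one unit out of each of $p$ cups. The emptier tries to keep down the \defn{backlog}, the largest fill of any cup.

Games of this kind go back to Liu \cite{Liu69}. When $p$ is fixed, the greedy emptier, which serves the $p$ fullest cups, keeps the backlog at $O(\log n)$ \cite{DS87,Adler03,BFK19,Kuszmaul20}. Kuszmaul and Westover \cite{KW21} introduced the \defn{variable-processor cup game}, where the filler chooses $p$ afresh in each round. Their main theorem is that the optimal backlog then becomes $\Theta(n)$. In detail, they prove three things.
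\begin{enumerate}
\item[(1)] An adaptive filler can force backlog $\Omega(n)$ in $O(n!)$ rounds, and backlog $\Omega(n^{1-\eps})$ in $2^{O(\log^2 n)}$ rounds.
\item[(2)] Against the greedy emptier, the $k$ fullest cups always have average fill at most $2n-k$.
\item[(3)] An oblivious filler can force backlog $\Omega(n^{1-\eps})$ in $2^{\polylog n}$ rounds, with probability $1-2^{-\polylog n}$, against any randomized $\Delta$-greedy-like emptier with $\Delta\le\frac1{128}\log\log\log n$. (Such an emptier is greedy up to an additive error $\Delta$.)
\end{enumerate}

Kuszmaul and Narayanan \cite{KN22} later determined the whole trade-off between time and backlog. They gave a much simpler strategy for (1), which takes the optimal $\Theta(n^3)$ rounds. They analyze it against the greedy emptier, and prove separately that greedy emptying is optimal. Their upper bounds pass, by majorization, through an auxiliary game with stones. To our knowledge, \cite{KW21} and \cite{KN22} contain the simplest existing proofs of (1) and (2), and \cite{KW21} contains the only proof of (3).

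\paragraph{This paper: direct arguments}
We prove all three statements directly in the original game. We do not use an auxiliary game, the optimality of greedy emptying, or recursive amplification. The only outside result we need is a Chernoff bound, for (3).

\paragraph{Results}
Theorem~\ref{thm:adaptive} shows that an adaptive filler can force backlog $(1-\eps)(n-1)$ within $n^3/\eps$ rounds. Theorem~\ref{thm:upper} shows that the greedy emptier keeps the average fill of the $k$ fullest cups at most $n-(k+1)/2$. These imply (1) and (2). They also show that the optimal backlog, taken as a supremum over time, is exactly $n-1$.

Theorem~\ref{thm:oblivious} strengthens (3). An oblivious filler can force backlog $n/36$ in $2^{O((\Delta+1)^4)}n^3$ rounds, with probability $1-e^{-\Omega(n^3)}$. The running time is $O(n^3)$ for constant $\Delta$, and is polynomial for $\Delta$ as large as $\log^{1/4}n$.

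\paragraph{Relation to earlier techniques}
Several ingredients are borrowed. Invariants on the $k$ fullest cups originate with Dietz and Sleator \cite{DS87}, and quadratic ones like ours are used in \cite{KW21}. From \cite{KW21} we also take the idea of anchoring cups by giving each a full unit, the fact that an emptier can neglect such cups only so often, and the use of repeated random trials in the oblivious setting.

Our adaptive strategy is that of \cite{KN22}, extended from pairs of equal cups to pairs of nearly equal cups. The pigeonhole argument on half-integer fills is theirs. When the total mass is fixed, our potential $\Psi$ is an affine function of $\sum_{i<j}|x_i-x_j|$, which they use in their upper bound. Pushing equal values apart is also the classical adversary for the carpool problem, where greedy has a similar linear guarantee \cite{Ajtai98,Coppersmith05}; see \cite{BPSS26} for recent work.

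What we add is the direct analysis of a split against any emptier, the extremal-set proof of the invariants, and the non-recursive oblivious strategy. The first is a modest simplification of \cite{KN22}. The other two account for most of the savings.

\section{Preliminaries}\label{sec:prelims}

The cups are indexed by $[n]=\{1,\dots,n\}$ and start empty. A round that starts with fills $x=(x_1,\dots,x_n)$ proceeds as follows. The filler chooses $p\in[n]$ and $a\in[0,1]^n$ with $\sum_i a_i=p$, producing the intermediate fills $y=x+a$. The emptier chooses a set $E$ of at most $p$ cups. The round ends with fills $z$, where $z_i=\max(y_i-1,0)$ for $i\in E$ and $z_i=y_i$ for $i\notin E$. We use the letters $x,y,z,p,E$ in this sense throughout, and we measure backlog between rounds.

The emptier is \defn{$\Delta$-greedy-like} if in every round
\[
y_i\le y_j+\Delta\qquad\text{for all } i\notin E \text{ and } j\in E .
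\]
It may be randomized, and it may choose fewer than $p$ cups. It is \defn{greedy} if it is $0$-greedy-like and always has $|E|=p$. An \defn{adaptive} filler sees the current fills. An \defn{oblivious} filler draws its whole sequence of moves in advance, independently of the emptier's coins, and the emptier sees these moves one at a time.

The \defn{mass} of a set $S$ of cups is $x(S)=\sum_{i\in S}x_i$. Let $M_k(x)$ be the mass of the $k$ fullest cups, and let
\[
\Psi(x)=M_1(x)+M_2(x)+\dots+M_n(x).
\]
Call $S$ \defn{protected} in a round if the filler gives a full unit to every cup of $S$, or pours all $p$ units into $S$.

\begin{observation}\label{obs:protected}
In any round, each player adds to or removes from a set $S$ at most $\min(|S|,p)$ units. A protected set receives exactly this amount, so its mass does not decrease.
\end{observation}

\section{Technical Overview}\label{sec:overview}

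\subsection{Adaptive Lower Bound}
The filler levels two cups that are adjacent in sorted order, and gives a full unit to every cup above them. This protects every prefix of the sorted order except the one that separates the two cups. For that prefix, the tie means that the emptier must leave more water in some $p$ cups than the $p$ fullest held before. So $\Psi$ grows until all adjacent gaps are close to $1$.

\subsection{Upper Bound}
The emptier has its own version of Observation~\ref{obs:protected}. A set that contains $E$ or is contained in $E$ cannot gain mass, provided that none of its cups runs dry. We show that a set violating the invariants by the largest amount can be taken to be of this kind. This replaces the relabeling argument and the three cases of \cite{KW21}.

\subsection{Oblivious Lower Bound}
An oblivious filler does not know the sorted order, so it fixes an order of its own, in blocks of $O(\Delta+1)$ cups. It makes only moves that protect every prefix of blocks. A bad move then costs nothing, and any gain is permanent. The filler can therefore play at random inside a block until it happens to follow the adaptive strategy there. Unless the earlier blocks are already much fuller, this forces some prefix to gain water.

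\section{Adaptive Filler Lower Bound}\label{sec:adaptive}

Number the cups so that $x_1\ge\dots\ge x_n$, and suppose that $p<n$ and that the gap $g=x_p-x_{p+1}$ is at most $1$. To \defn{split at $p$}, the filler pours one unit into each of the cups $1,\dots,p-1$, pours $(1-g)/2$ into cup $p$, and pours $(1+g)/2$ into cup $p+1$. This uses $p$ units in total.

\begin{lemma}[Splitting Lemma]\label{lem:split}
Whatever the emptier does, a split increases $\Psi$ by at least $(1-g)/2$.
\end{lemma}

\begin{proof}
For $k\ne p$ the set $[k]$ is protected, so $M_k(z)\ge M_k(x)$. It remains to consider $M_p$.

Since $|E|\le p$, some cup of $[p+1]$ is not in $E$. Let $T$ be one of the two sets $[p]$ and $[p-1]\cup\{p+1\}$ that contains this cup. Then $T$ loses at most $p-1$ units. Since $y_p=y_{p+1}=x_p+(1-g)/2$, we have $y(T)=M_p(x)+(p-1)+(1-g)/2$. Hence $M_p(z)\ge z(T)\ge M_p(x)+(1-g)/2$.
\end{proof}

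\begin{theorem}\label{thm:adaptive}
For $n\ge2$ and $\eps\in(0,1)$, an adaptive filler can force backlog at least $(1-\eps)(n-1)$ within $n^3/\eps$ rounds, against any emptier.
\end{theorem}

\begin{proof}
Suppose the backlog is below $(1-\eps)(n-1)$. The $n-1$ gaps between adjacent fills sum to at most the backlog, so one of them is below $1-\eps$. The filler splits there, and $\Psi$ grows by more than $\eps/2$.

Now $\Psi$ starts at $0$, and while the backlog is below $n-1$ we have $\Psi<(n-1)(1+\dots+n)=(n^3-n)/2$. So fewer than $(n^3-n)/\eps$ rounds can end with the target still unmet.
\end{proof}

\section{Upper Bound}\label{sec:upper}

Let $W_k=(n-1)+(n-2)+\dots+(n-k)$, with $W_0=0$. The next proof applies equally if the filler may pour fewer than $p$ units.

\begin{theorem}\label{thm:upper}
Against the greedy emptier, every set $S$ of cups has mass at most $W_{|S|}$ after every round. Equivalently, the $k$ fullest cups have average fill at most $n-(k+1)/2$.
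\end{theorem}

\begin{proof}
Consider the first round after which the statement fails. Choose $S$ to maximize $z(S)-W_{|S|}$, and among the maximizers choose one of smallest size $k$. The maximum is positive, so $k\ge1$. Deleting a cup from $S$ strictly lowers this quantity, and adding a cup does not raise it. Therefore
\begin{equation}\label{eq:gap}
z_i>n-k\quad\text{for } i\in S,\qquad\qquad z_j\le n-k-1\quad\text{for } j\notin S .
\end{equation}

If there were cups $i\in S\setminus E$ and $j\in E\setminus S$, greediness would give $z_i=y_i\le y_j\le z_j+1$, contrary to \eqref{eq:gap}. So $S\subseteq E$ or $E\subseteq S$, and thus $|S\cap E|=\min(k,p)$.

By \eqref{eq:gap} no cup of $S$ ends the round empty, so each cup of $S\cap E$ lost a full unit. Thus $S$ lost $\min(k,p)$ units and gained at most that many. It follows that $x(S)\ge z(S)>W_k$, and the statement was already false before the round. This is a contradiction.
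\end{proof}

Taking $k=1$ and comparing with Theorem~\ref{thm:adaptive} gives the main theorem of \cite{KW21}, with the exact constant.

\begin{corollary}
The greedy emptier never lets the backlog exceed $n-1$, and no emptier can guarantee a smaller bound against an adaptive filler. In particular, the optimal backlog is $\Theta(n)$.
\end{corollary}

\section{Oblivious Filler Lower Bound}\label{sec:oblivious}

\begin{theorem}\label{thm:oblivious}
Let $\Delta\ge0$, let $d=\lceil\Delta\rceil+1$, and let $n\ge36d$. There is an oblivious filling strategy with running time $2^{O(d^4)}n^3$ that, against any $\Delta$-greedy-like emptier, ends with backlog at least $n/36$ with probability at least $1-e^{-n^3/4}$.
\end{theorem}

\begin{proof}
Set
\[
m=8d+1,\qquad L=\lfloor n/m\rfloor,\qquad H=d(L-1)/2,\qquad q=\tfrac12\cdot3^{-m^4}.
\]
Since $m\le9d$ we have $n/m\ge4$. Hence $L-1\ge n/(2m)$, and $H\ge n/36$.

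Fix disjoint \defn{blocks} $B_1,\dots,B_L$ of $m$ cups each; any leftover cups never receive water. Write $\mu_i$ for the current average fill of $B_i$, and call $P_i=B_1\cup\dots\cup B_i$ a \defn{prefix}. A \defn{pattern} is a vector in $\{0,\frac12,1\}^m$ whose sum is an integer.

\paragraph{The strategy}
The filler plays $2n^3/q$ \defn{phases} of $m^3$ rounds each, for a total of $2^{O(d^4)}n^3$ rounds. At the start of a phase it picks $j\in\{2,\dots,L\}$ uniformly at random. In each round of the phase it gives one unit to every cup of $P_{j-1}$, and pours a fresh uniformly random pattern into $B_j$. If the pattern has sum $s$, this is a legal move with $p=|P_{j-1}|+s$.

\paragraph{The analysis}
Every prefix is protected in every round, so its mass never decreases. Also, all fills remain multiples of $\frac12$. Say that the filler has \defn{won} if some prefix has average fill at least $H$. Once this holds it holds forever, and the backlog is at least $H$. Call a phase \defn{stalled} if no prefix gains mass during it.

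\begin{clm}\label{clm:progress}
After $n^3$ phases that are not stalled, the filler has won.
\end{clm}

\begin{proof}
Each such phase adds at least $\frac12$ to $\sum_{i=1}^L x(P_i)$. Until the filler has won, this sum is less than $L\cdot mLH\le dmL^3/2\le n^3/2$.
\end{proof}

Call a block $B_j$ \defn{crowded} if $\mu_i<\mu_j+d$ for some $i<j$.

\begin{clm}\label{clm:crowded}
Until the filler has won, at least half of the blocks $B_2,\dots,B_L$ are crowded.
\end{clm}

\begin{proof}
Suppose $u$ of them are not crowded. Each of these has average fill at least $d$ below that of every earlier block. Fills are nonnegative, so $\mu_1\ge ud$. Since $\mu_1<H$, we get $u<(L-1)/2$.
\end{proof}

\begin{clm}\label{clm:guess}
Condition on any history before a phase, and on the filler picking a block $B_j$ that is crowded at that time. With probability at least $3^{-m^4}$, the phase is not stalled.
\end{clm}

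\begin{proof}
For the analysis, we define a \defn{correct} pattern as a function of the current fills.
\begin{itemize}
\item If some cup of $B_j$ has fill at least $\mu_j+2d$, the correct pattern is all zeros.
\item Otherwise two cups of $B_j$ have equal fills, because the largest of $m$ distinct multiples of $\frac12$ exceeds their average by at least $(m-1)/4=2d$. The correct pattern is then a split with $g=0$, chosen by any fixed rule, with $B_j$ viewed as a game on $m$ cups.
\end{itemize}
Whatever has happened so far, the filler's next pattern is correct with probability at least $3^{-m}$. So with probability at least $3^{-m^4}$, all $m^3$ patterns of the phase are correct. Suppose that this happens and that the phase is stalled. We derive a contradiction.

In a stalled phase every $\mu_i$ is constant. Moreover, the emptier selects all of $P_{j-1}$ in every round, since otherwise $P_{j-1}$ would gain mass. So it selects at most $s$ cups of $B_j$, where $s$ is the sum of the pattern.

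Suppose first that some round starts with a cup $c\in B_j$ satisfying $x_c\ge\mu_j+2d$. Then $s=0$, so $c\notin E$. As $B_j$ is crowded, some cup $b\in P_{j-1}\subseteq E$ has $x_b<\mu_j+d$. Thus
\[
y_c-y_b=x_c-(x_b+1)>d-1\ge\Delta ,
\]
which is impossible for a $\Delta$-greedy-like emptier.

So every round starts with all fills in $B_j$ below $\mu_j+2d$, and is a split in the $m$-cup game on $B_j$. Compute $M_k$ and $\Psi$ within that game. At the start of each round $k\mu_j\le M_k<k(\mu_j+2d)$ for all $k\in[m]$, so $\Psi$ lies in a fixed interval of length $dm(m+1)<m^3/8$. But by Lemma~\ref{lem:split}, the first $m^3-1$ rounds increase $\Psi$ by at least $(m^3-1)/2>m^3/8$, a contradiction.
\end{proof}

Call a phase \defn{good} if it is not stalled, or if the filler has already won when it begins. By Claims~\ref{clm:crowded} and~\ref{clm:guess}, each phase is good with probability at least $q$, conditioned on any history. The number of good phases therefore stochastically dominates a binomial random variable $X$ with mean $2n^3$. The Chernoff bound $\Pr[X<\mathbb{E}X/2]\le e^{-\mathbb{E}X/8}$ shows that at least $n^3$ phases are good, except with probability $e^{-n^3/4}$. By Claim~\ref{clm:progress}, the filler has then won.
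\end{proof}

For $\Delta=\frac1{128}\log\log\log n$ and large $n$, we have $n\ge36d$ and $2^{O(d^4)}=n^{o(1)}$. This gives the oblivious lower bound of \cite{KW21}, with larger backlog, shorter running time and smaller failure probability.

\begin{corollary}
There is an oblivious filling strategy that achieves backlog $\Omega(n)$ in $n^{3+o(1)}$ rounds, with probability $1-e^{-\Omega(n^3)}$, against every $\Delta$-greedy-like emptier with $\Delta\le\frac1{128}\log\log\log n$.
\end{corollary}

\end{document}
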